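\documentclass[letter,preprint,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{A Sum Rule for Inflection Points and the Power Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inflaton leaves slow-roll on its way to an inflection point. The integrated square of this deviation, $\Omega$, has been seen numerically to track the resulting feature in the power spectrum. This relation is shown to be an identity. Written in conformal time, $\Omega$ equals an explicit quadratic functional of the logarithm of the linear power spectrum, for every single-field background with finite $\Omega$, however large. Conversely, each spectrum for which the functional is finite arises from exactly one such mode equation. The least deviation that can produce a given loss of power follows in closed form. For the quartic inflection point, $\Omega$ is shown to fall as the inverse square of a large cubic coupling, and to diverge as $6\ln(1/\delta)$ at a distance $\delta$ from the edge of the basin of attraction.
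\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{Introduction}

Inflation records the motion of a scalar field in the spectrum of primordial density perturbations. While the field rolls slowly the record is easy to read, since the power at each scale depends only on the moment at which that scale left the horizon. When slow-roll fails, each mode responds to a long stretch of the trajectory, and it responds nonlinearly. This harder regime is the one invoked to explain the low power at large angles in the cosmic microwave background (CMB) \cite{Contaldi,Jain,Cicoli}, and to form primordial black holes \cite{MH}.

Inflection points reach this regime naturally. A field descending from large values must brake as it arrives, and the braking is most severe near the edge of the basin of attraction \cite{IK,DDS}. Downes and Dutta \cite{DD} measured the effect by
\begin{equation}\label{omega0}
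\Omega_0=\int\Xi^2\,dN,\qquad \Xi=\phi''/\phi',
\end{equation}
where primes are derivatives with respect to the number of e-foldings $N$. Using approximate mode functions in one family of potentials, they found numerically that a larger $\Omega_0$ accompanies a larger reduction of power.

Much has been learned about such features. The general slow-roll formalism and its inverse are expansions in the size of the deviation \cite{GSR}, and ordinary slow-roll can now be carried to any finite order \cite{Giare}. Large deviations have been treated by matching, transfer matrices and solvable profiles. These methods give the $k^4$ and $k^5\ln^2k$ growth laws \cite{BCP,CMM}, the scaling of the dip with the peak \cite{Briaud}, and smooth analytic transitions \cite{Cruces}. Habib, Heitmann and Jungman recognized the spectrum as the squared modulus of a Jost function \cite{HHJ}. The associated inverse problem has been solved numerically \cite{MZK} and in the Born approximation \cite{Mastache}. To our knowledge, none of these gives a closed relation between the size of a deviation and the size of its feature, valid for arbitrary shape and amplitude.

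In this work we prove such a relation. With $\Omega$ the conformal-time form of \eqref{omega0}, the curvature power spectrum obeys
\begin{equation}\label{intro}
\Omega=\frac{1}{2\pi^2}\int_0^\infty\!\!\int_0^\infty dk_1\,dk_2\,
\frac{k_1^2+k_2^2}{(k_1^2-k_2^2)^2}\,\ln^2\frac{\mathcal P(k_1)}{\mathcal P(k_2)} .
\end{equation}
Although $\ln\mathcal P$ depends nonlinearly on $\Xi$, there are no corrections at any order. We also prove the converse, which makes the resulting bound on power suppression optimal at every amplitude.

Equation \eqref{intro} is a relative of the strong Szeg\H{o} theorem \cite{Simon}. Its closest mathematical precedents are Denisov's sharp version of that theorem for Krein systems \cite{Denisov}, which have a regular endpoint, and the asymptotics of Bessel determinants with bounded, decaying symbols \cite{BE}. Inflation has a singular endpoint at late times, and for an inflection point $\ln\mathcal P$ is unbounded at both ends. We therefore give a direct proof. It uses the transformations of Bargmann and Crum \cite{BC}, which have been applied to inflationary modes before \cite{Darboux}, and a uniqueness theorem of Kotani \cite{Kotani}. The strategy of combining a one-step sum rule with semicontinuity follows Killip and Simon \cite{KS}.

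Our results concern linear perturbations in the Bunch-Davies vacuum, on trajectories whose velocity does not change sign. We make no fit to data.

In Sec.~\ref{sec:two} we define $\Omega$ and evaluate it in two limits of the inflection point model. In Sec.~\ref{sec:three} we derive the sum rule and apply it. We conclude in Sec.~\ref{sec:four}.

\section{Selections from the Background Dynamics}\label{sec:two}

We first put \eqref{omega0} in the form seen by the perturbations. We then find how it scales with the cubic coupling and with the position in the basin of attraction.

\subsection{Measuring the deviation from slow-roll}

Set $M_P=1$ and $\epsilon=\phi'^2/2$. Let $r=-\eta\in(0,\infty)$ be the remaining conformal time. Dots denote derivatives with respect to $r$, and cosmic time will not appear. The perturbations depend on the background only through $z=a|\phi'|$.

A power law $z\propto r^{-p}$ gives a featureless spectrum with $n_s-1=2-2p$. We fix a reference value $p>1/2$ and define
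\begin{equation}\label{omega}
q=\frac{\dot z}{z},\qquad \xi=-rq-p,\qquad \Omega=\int_0^\infty\xi^2\,\frac{dr}{r}.
\end{equation}
We call $z$ \emph{admissible} if it is positive, locally absolutely continuous, and has finite $\Omega$. Instantaneous jumps in $\Xi$ are allowed.

For the rest of this section take $p=1$, and write $x=aHr$. Then $x'=(1-\epsilon)x-1$. If $\epsilon\to0$ at early and late times, $x$ is bounded and
\begin{equation}\label{exx}
x(N)-1=\int_N^\infty e^{-(M-N)}\epsilon x\,dM,\qquad
\Omega=\int\big(x\Xi+x-1\big)^2\,\frac{dN}{x}.
\end{equation}
When $H$ can be treated as constant, $x=1$ and $\Omega=\Omega_0$. In general, \eqref{exx} shows that $z$ is admissible as soon as $\Xi$ and $\epsilon$ are square integrable in $N$.

\subsection{$\Omega$ across the basin of attraction}\label{sec:basin}

Consider the potential studied in \cite{DD},
\begin{equation}\label{pot}
V=\tfrac14\phi^4+\alpha\phi^3+\tfrac{27}{4}\alpha^4 .
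\end{equation}
Put $y=-\phi'>0$, $G=V_\phi/V$ and $\nu=y/G$, so that slow-roll is $\nu=1$. The field equation $y'=-(3-\epsilon)(y-G)$ gives
\begin{equation}\label{nu}
\Xi=-(3-\epsilon)\Big(1-\frac1\nu\Big),\qquad
\nu'=-(3-\epsilon)(\nu-1)+G_\phi\nu^2 .
\end{equation}
Take the trajectory which is in slow-roll in the far past, and suppose that it lies inside the basin. At early times it has the usual quartic behavior, $\epsilon\simeq2\Xi\simeq1/|N|$. At late times $\Xi\simeq-2/N$ and $\epsilon\propto N^{-4}$. It is therefore admissible.

\subsubsection*{Large couplings}

With $\chi=\phi/\alpha$ we have $G=g(\chi)/\alpha$, where
$$g=\frac{4\chi^2(\chi+3)}{\chi^4+4\chi^3+27}.$$
Both $g$ and $g_\chi$ are bounded for $\chi>0$. For large $\alpha$, \eqref{nu} therefore has a forward invariant strip $|\nu-1|\le C/\alpha^2$. It contains our trajectory, since $\nu\to1$ in the past.

In the slow time $n=N/\alpha^2$ the field obeys $d\chi/dn=-\nu g$. Fix $\chi(0)=1$. As $\alpha\to\infty$, the functions $g_\chi$ and $g^2$ converge pointwise in $n$ and are bounded by $C/(1+|n|)$. Hence they converge in $L^2(dn)$.

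By \eqref{nu} and \eqref{exx}, $\nu-1$ and $x-1$ are the convolutions of $G_\phi\nu^2+\epsilon(\nu-1)$ and of $\epsilon x$ with exponential kernels. These kernels have weights $1/3$ and $1$, and widths of order $\alpha^{-2}$ in $n$. It follows that $\alpha^2\Xi\to-g_\chi$ and $\alpha^2(x-1)\to g^2/2$ in $L^2(dn)$. Therefore
\begin{equation}\label{large}
\lim_{\alpha\to\infty}\alpha^2\,\Omega=\int_0^\infty\Big(\frac{g^2}{2}-g_\chi\Big)^2\frac{d\chi}{g},
\end{equation}
and the integral is finite and positive. The asymptotic exponent is $-2$. The fit $\Omega_0\propto\alpha^{-3/2}$ of \cite{DD} refers to finite ranges of $\alpha$ and $N$.

\subsubsection*{The edge of the basin}

Near the inflection point, $G=4\phi^2/(9\alpha^3)+\mathcal O(\phi^3)$. The fixed point $\phi=y=0$ has eigenvalues $0$ and $-3$. The edge of the basin is its strong stable manifold, $\phi_s(y)=y/3+\mathcal O(y^2)$.

Fix a small $y_0$, and let the trajectory cross $y=y_0$ at $\phi=\phi_s(y_0)+\delta$, with $\delta>0$ small. We write $A\asymp B$ when $A/B$ is bounded above and below independently of $\delta$. So long as $\nu\ge2$, the separation $D=\phi-\phi_s$ obeys
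$$0\le\frac{d\ln D}{dy}=\frac{y\,[G(\phi)-G(\phi_s)]/D}{(3-\epsilon)\,[y-G(\phi)]\,[y-G(\phi_s)]}\le C\Big(1+\frac{\delta}{y}\Big).$$
Thus $D\asymp\delta$ while $\nu\geq2$ and $y\ge\delta^3$. In this range $\nu\asymp y/(y+\delta)^2$, so $\nu$ first reaches $2$ at some $y_1\asymp\delta^2$. Up to that time,
$$\int\Xi^2dN=\int_{y_1}^{y_0}(3-\epsilon)\Big(1-\frac Gy\Big)\frac{dy}{y}=6\ln\frac1\delta+\mathcal O(1).$$

Afterwards \eqref{nu} keeps $1\le\nu\le2$ and gives $(\nu-1)'\le-2(\nu-1)+4G_\phi$. The rest of $\int\Xi^2dN$ is then at most $C(1+\int G_\phi^2\,d\phi/G)$, which is bounded. By \eqref{exx}, replacing $\Omega_0$ with $\Omega$ costs at most $C\int\epsilon\,dN=\frac C2\int y\,d\phi$, which is also bounded. For any family whose history before the crossing contributes a bounded amount, we conclude that
\begin{equation}\label{edge}
\Omega=6\ln(1/\delta)+\mathcal O(1).
\end{equation}
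The estimates are uniform for $\alpha$ in a compact set. Only the cubic form of the inflection point was used, so the coefficient is universal.

\section{$\Omega$ and the Power Spectrum}\label{sec:three}

\subsection{The sum rule}

With $\kappa=-ik$, the modes of the curvature perturbation solve\footnote{The variable $z\dot X$ obeys an oscillator equation with squared frequency $k^2-(aH)^2[(1+\Xi)(\Xi+\epsilon)-\Xi']$. The bracket appears with the opposite sign in \cite{DD}, which accounts for the superhorizon oscillations found there at $\Xi=-3$. We work directly from \eqref{mode}.}
\begin{equation}\label{mode}
\frac{d}{dr}\big(z^2\dot X\big)=\kappa^2z^2X .
\end{equation}
For $\re\kappa>0$, let $R_\kappa$ be the solution with $zR_\kappa\sim e^{-\kappa r}$ as $r\to\infty$. The Bunch-Davies mode is $R_\kappa/\sqrt{2k}$ in the limit $\kappa\to-ik$. We define
\begin{equation}\label{power}
\mathcal P(k)=\frac{k^2}{4\pi^2}\,|R_{-ik+0}(0)|^2,\qquad L(k)=\ln\big[4\pi^2k^{2p-2}\,\mathcal P(k)\big].
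\end{equation}
If $\ddot z/z$ is integrable at infinity, this is the usual spectrum at every $k$. For general admissible $z$, the derivation shows that the limit exists for almost every $k$. Finally, set
\begin{equation}\label{energy}
E[L]=\frac{1}{2\pi^2}\int_0^\infty\!\!\int_0^\infty dk_1\,dk_2\,\frac{k_1^2+k_2^2}{(k_1^2-k_2^2)^2}\,\big[L(k_1)-L(k_2)\big]^2 .
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{Fix $p>1/2$. Every admissible $z$ satisfies}
\begin{equation}\label{sumrule}
\Omega=E[L].
\end{equation}
\emph{Every real measurable function $L$ with $E[L]<\infty$ arises from exactly one admissible $z$.}
\medskip

For $p=1$ this is \eqref{intro}. Admissibility cannot be dropped. The function $z=r^{-1}+r^2$ is Wands dual to $r^{-1}$ \cite{Wands}, and has $E=0$ although $\Omega=\infty$.

\subsection{Derivation}

The plan is to add a single step to the spectrum, and to show that both sides of \eqref{sumrule} change by the same amount. Many small steps then build up an arbitrary spectrum.

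\subsubsection*{A Hilbert space of spectra}

Let $\mathcal D$ be the space of functions $f$ which are analytic for $\re\kappa>0$, real for $\kappa>0$, and have
$$\|f\|^2=\frac1\pi\int_{\re\kappa>0}|\partial_\kappa f|^2\,d^2\kappa<\infty .$$
Modulo constants it is a real Hilbert space. We need two classical facts about it.

The first is Douglas's formula \cite{Douglas}. A harmonic function on a half plane with finite Dirichlet integral has boundary values $L$ almost everywhere, and the Dirichlet integral equals
$$\frac1{2\pi}\iint_{\mathbb R^2}\frac{[L(k_1)-L(k_2)]^2}{(k_1-k_2)^2}\,dk_1\,dk_2 .$$
Every $L$ for which this is finite occurs. Applied to $2\,\re f$, whose boundary values are even in $k$, it gives
\begin{equation}\label{douglas}
\|f\|^2=E\big[2\,\re f(-ik)\big],
\end{equation}
and every $L$ with $E[L]<\infty$ comes from a unique $f\in\mathcal D$.

The second is that the Bergman kernel of the half plane is $1/\pi(\kappa+\bar t\,)^2$. For $t>0$, the function $e_t=1/(\kappa+t)$ therefore satisfies $\langle f,e_t\rangle=-\partial_\kappa f(t)$. In particular, the $e_t$ span a dense subspace. For $\beta,\gamma>0$ define
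\begin{equation}\label{repro}
d_{\beta\gamma}=\ln\frac{\kappa+\beta}{\kappa+\gamma}=\int_\gamma^\beta e_t\,dt .
\end{equation}
Then
\begin{equation}\label{repro2}
\langle f,d_{\beta\gamma}\rangle=f(\gamma)-f(\beta),\qquad
\|d_{\beta\gamma}\|^2=\ln\frac{(\beta+\gamma)^2}{4\beta\gamma}.
\end{equation}
For any real $c$, $n\,d_{t+c/n,\,t}\to c\,e_t$ in norm as $n\to\infty$. So finite sums of the $d_{\beta\gamma}$, with unit coefficients, are dense in $\mathcal D$.

\subsubsection*{Mode functions}

Let $z$ be admissible. For $\Psi=(\psi_1,\psi_2)=(zX,-z\dot X/\kappa)$, the mode equation reads
\begin{equation}\label{dirac}
\dot\Psi=U\Psi,\qquad U=\begin{pmatrix}q&-\kappa\\-\kappa&-q\end{pmatrix}.
\end{equation}

\emph{Early times.} Put $\psi_{1,2}=e^{-\kappa r}(A\pm B)$. The solution $R_\kappa$ is defined by
\begin{equation}\label{volterra}
A(r)=1-\int_r^\infty qB\,dt,\qquad B(r)=-\int_r^\infty e^{-2\kappa(t-r)}qA\,dt .
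\end{equation}
We have $Q(r)=\int_r^\infty q^2dt\le2(p^2+\Omega)/r$. By the Young and Cauchy-Schwarz inequalities, the resulting linear map on $A$ has norm at most $Q(r)/(2\,\re\kappa)$ in the supremum norm on $[r,\infty)$. It is a contraction for large $r$. Hence $R_\kappa$ exists, is analytic in $\kappa$, and obeys
\begin{equation}\label{early}
|A-1|+|B|\le Cr^{-1/2}
\end{equation}
at large $r$, uniformly for bounded $\Omega$. It is unique, since two decaying solutions have zero Wronskian. Treating the two terms of $q=-(p+\xi)/r$ separately also gives
\begin{equation}\label{small}
\int_1^\infty e^{-c|r-t|}\,|q(t)|\,dt=o(r^{-1/2})\qquad(c>0).
\end{equation}

\emph{Late times.} Fix $p_0\in(\frac12,p)$. For $t>r$ we have $|\int_r^t\xi\,d\ln r|\le\sqrt{\Omega\ln(t/r)}$. So $z(t)/z(r)\le C(r/t)^{p_0}$, again uniformly for bounded $\Omega$, and
\begin{equation}\label{hardy}
z^2\int_0^rz^{-2}dt\le Cr,\qquad z^{-2}\int_r^\infty z^2dt\le Cr .
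\end{equation}
Integrate \eqref{mode} from $r$ to $1$ and apply Gronwall's inequality. Every solution is then bounded near $r=0$, with $\dot X=\mathcal O(r)$, so $X(0)$ exists. The bounds \eqref{hardy} also let us solve
$$S_\kappa=\int_0^r\Pi_\kappa\,z^{-2}dt,\qquad \Pi_\kappa=1+\kappa^2\int_0^rS_\kappa\,z^2dt$$
by iteration. Here $S_\kappa$ is the decaying mode and $\Pi_\kappa=z^2\dot S_\kappa$. Both are entire in $\kappa^2$ and positive for real $\kappa$, and $z^2S_\kappa=\mathcal O(r)$. Evaluating the Wronskian at $r=0$ gives
\begin{equation}\label{wronsk}
z^2\big(\dot S_\kappa R_\kappa-S_\kappa\dot R_\kappa\big)=R_\kappa(0).
\end{equation}

\emph{Absence of zeros.} By \eqref{dirac}, $\partial_r\re(\bar\psi_1\psi_2)=-|\Psi|^2\,\re\kappa$. For $R_\kappa$, the quantity $\re(\bar\psi_1\psi_2)$ is therefore positive and decreasing in $r$. If $R_\kappa(0)$ vanished, $R_\kappa$ would be a multiple of $S_\kappa$. The same quantity would then tend to zero as $r\to0$, which is impossible. For real $\kappa$ we also learn that $R_\kappa>0$ and $\dot R_\kappa<0$. Thus
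\begin{equation}
h(\kappa)=\ln\big[\kappa^pR_\kappa(0)\big]
\end{equation}
is analytic for $\re\kappa>0$ and real for $\kappa>0$. Since $L=2\,\re h(-ik)$, the sum rule is the statement $\Omega=\|h\|^2$.

\emph{Continuity.} Suppose that $z_n\to z$ locally uniformly, with $\Omega_n$ bounded. By \eqref{early}, the data $(R_\kappa,z_n^2\dot R_\kappa)$ at a fixed large $r$ are bounded. The equations for this pair involve $z_n$ but not its derivative. Any subsequential limit therefore solves \eqref{mode} for $z$ and inherits \eqref{early}, so it is the $R_\kappa$ of $z$. The uniform bound $\dot R_\kappa=\mathcal O(r)$ carries the convergence to $r=0$. In particular, $h_n(\kappa)\to h(\kappa)$ for $\kappa>0$.

\subsubsection*{Adding a step to the spectrum}

Choose $\beta\ne\gamma$, both positive, and set $\Delta=\gamma^2-\beta^2$. The positive functions $u=-\dot R_\beta/(\beta R_\beta)$ and $w=\dot S_\gamma/(\gamma S_\gamma)$ satisfy
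\begin{equation}\label{riccati}
\dot u=-\beta(1-u^2)-2qu,\qquad \dot w=\gamma(1-w^2)-2qw .
\end{equation}
Define
$$W=z^2S_\gamma R_\beta\,(\gamma w+\beta u),\qquad
\rho=\frac{\beta w+\gamma u}{\gamma w+\beta u},$$
$$b_1=\frac{\Delta}{\gamma w+\beta u},\qquad b_2=\frac{\Delta}{\gamma/w+\beta/u}.$$
The new background is $\tilde z=\rho z$. The mode equation gives $\dot W=b_1W$ and $\partial_r(\rho W)=b_2\,\rho W$, so that
\begin{equation}\label{qtilde}
\tilde q-q=\dot\rho/\rho=b_2-b_1 .
\end{equation}
From \eqref{riccati}, $\dot b_1=b_1(2q-b_1+\gamma w-\beta u)$. Clearing denominators shows that $b_1(\gamma w-\beta u)=b_1b_2+\beta\gamma(\rho^{-1}-\rho)$. This proves the first of
\begin{equation}\label{bees}
\dot b_1=(q+\tilde q)\,b_1+\beta\gamma(\rho^{-1}-\rho),\qquad
\dot b_2=-(q+\tilde q)\,b_2-\beta\gamma(\rho^{-1}-\rho).
\end{equation}
The second follows from the symmetry $(u,w,q)\to(1/u,1/w,-q)$ of \eqref{riccati}, which exchanges $b_1$ with $b_2$ and inverts $\rho$.

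We need these quantities at both ends. As $r\to0$, $u$ and $1/w$ are $\mathcal O(r)$, so
\begin{equation}\label{atzero}
\rho\to\beta/\gamma,\qquad b_{1,2}\to0,\qquad W\to R_\beta(0).
\end{equation}
As $r\to\infty$, \eqref{volterra} and \eqref{small} give $\ln u=o(r^{-1/2})$. The same holds for $\ln w$, because \eqref{riccati} implies $\partial_r|\ln w|\le-2\gamma|\ln w|+2|q|$. So $\rho\to1$ and $b_{1,2}\to\gamma-\beta$. The sum $b_1+b_2$ is an even function of $(\ln u,\ln w)$, and has no linear term. Also, \eqref{wronsk} gives $zS_\gamma\sim R_\gamma(0)e^{\gamma r}/2\gamma$. Therefore
\begin{equation}\label{atinf}
r(b_1+b_2)=2(\gamma-\beta)r+o(1),\qquad W\sim\frac{\beta+\gamma}{2\gamma}\,R_\gamma(0)\,e^{(\gamma-\beta)r}.
\end{equation}

\emph{The change in the spectrum.} Let
$$T=\begin{pmatrix}\kappa^2-\beta\gamma\rho&\kappa b_1\\ \kappa b_2&\kappa^2-\beta\gamma/\rho\end{pmatrix}.$$
Then $\dot T=\tilde UT-TU$. The diagonal entries of this equation are \eqref{qtilde}, and the off-diagonal entries are \eqref{bees}. So $T$ maps modes of $z$ to modes of $\tilde z$. At $r=\infty$ it multiplies the vector $(1,1)$ by $(\kappa-\beta)(\kappa+\gamma)$. For $\kappa\ne\beta$ it follows that
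$$\tilde R_\kappa=\frac{(\kappa^2-\beta\gamma\rho)R_\kappa-b_1\dot R_\kappa}{\rho\,(\kappa-\beta)(\kappa+\gamma)}.$$
Letting $r\to0$ and using \eqref{atzero}, we find
\begin{equation}\label{hstep}
\tilde h=h+d_{\beta\gamma}+\ln(\gamma/\beta).
\end{equation}

\emph{The change in $\Omega$.} Adding the two equations \eqref{bees} gives $\tilde q^2-q^2=-(\dot b_1+\dot b_2)$. Since $\xi^2/r=rq^2+2pq+p^2/r$, the change in the integrand of $\Omega$ is a total derivative,
$$\frac{\tilde\xi^2-\xi^2}{r}=\frac{d}{dr}\Big[2\ln W+(2p+1)\ln\rho-r(b_1+b_2)\Big].$$
By \eqref{atzero} and \eqref{atinf}, the bracket has finite limits at both ends. So $\tilde z$ is admissible, and
\begin{equation}\label{ostep}
\tilde\Omega=\Omega+2\big[h(\gamma)-h(\beta)\big]+\ln\frac{(\beta+\gamma)^2}{4\beta\gamma}.
\end{equation}
By \eqref{repro2}, this is just how $\|h\|^2$ changes under \eqref{hstep}, provided that $h\in\mathcal D$. We show next that it is.

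\subsubsection*{From steps to arbitrary spectra}

Apply finitely many steps in turn, and let $d=\sum_jd_{\beta_j\gamma_j}$. By \eqref{repro2}, \eqref{hstep} and \eqref{ostep}, the final background has
\begin{equation}\label{many}
0\le\tilde\Omega=\Omega+2\sum_j\big[h(\gamma_j)-h(\beta_j)\big]+\|d\|^2 .
\end{equation}
Now pick finitely many real $c_j$ and positive $t_j$. For each $j$, apply the step $(\beta,\gamma)=(t_j+c_j/n,\,t_j)$ a total of $n$ times. As $n\to\infty$, \eqref{many} becomes
$$0\le\Omega-2\sum_jc_j\,\partial_\kappa h(t_j)+\Big\|\sum_jc_je_{t_j}\Big\|^2 .$$
Rescaling the $c_j$ shows that $\sum c_je_{t_j}\mapsto-\sum c_j\partial_\kappa h(t_j)$ is a linear functional of norm at most $\sqrt\Omega$. By the Riesz theorem it is represented by some $f\in\mathcal D$. Then $\partial_\kappa f=\partial_\kappa h$ on the positive axis, and hence everywhere. So for every admissible $z$,
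\begin{equation}\label{half}
h\in\mathcal D,\qquad\|h\|^2\le\Omega .
\end{equation}
In particular, the limit \eqref{power} exists almost everywhere.

Conversely, take any $f\in\mathcal D$, and choose finite sums of steps $d_n\to f$. Start from $z=r^{-p}$, which has $\Omega=0$ and, by scaling, constant $h$. The steps produce backgrounds $z_n$ with $h_n=d_n+\text{constant}$ and $\Omega_n=\|d_n\|^2$. Normalize them by $z_n(1)=1$.

A subsequence of the $\xi_n$ converges weakly in $L^2(dr/r)$. Along it, $z_n$ converges locally uniformly to an admissible $z$ with $\Omega\le\|f\|^2$. By continuity of the modes, $h=f$ up to a constant, which we remove by rescaling $z$. With \eqref{half}, we conclude that every $f\in\mathcal D$ is the $h$ of some admissible background with $\Omega=\|f\|^2$.

It remains to show that $h$ determines $z$. Every admissible background will then be the one just constructed from its own $h$.

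\subsubsection*{Uniqueness}

We use the following result of Kotani (\cite{Kotani}, Sec.~2 and Theorem~1). Let $m(s)$ be a nonzero, nondecreasing, right-continuous function on $\mathbb R$, possibly taking the value $\infty$. Suppose that $m(-\infty)=0$ and that $\int|s|\,dm$ converges at $-\infty$. Let $\varphi_\lambda$ solve
$$\varphi_\lambda(s)=1-\lambda\int_{-\infty}^s(s-t)\,\varphi_\lambda(t)\,dm(t).$$
The Green function of $-d^2/dm\,ds$ at spectral parameter $-\kappa^2$ has diagonal $\int\varphi_\lambda(s)^2\,d\sigma(\lambda)/(\lambda+\kappa^2)$, for a measure $\sigma$ on $[0,\infty)$. The theorem states that $\sigma$ determines $m$ up to a translation of $s$.

Take $s=-\int_r^\infty z^2dt$ and $m=\int_0^rz^{-2}dt$, with $m=\infty$ for $s\ge0$. The hypothesis holds by \eqref{hardy}. We have $\varphi_\lambda=\Pi_\kappa$ at $\lambda=-\kappa^2$, and the solution which vanishes at $s=0$ is $z^2\dot R_\kappa$. By \eqref{wronsk},
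\begin{equation}\label{green}
-\frac{\Pi_\kappa\,z^2\dot R_\kappa}{\kappa^2R_\kappa(0)}=\int\frac{\varphi_\lambda^2\,d\sigma(\lambda)}{\lambda+\kappa^2}.
\end{equation}
We claim that, with $\lambda=k^2$,
\begin{equation}\label{sigma}
d\sigma=\frac2\pi\,k^{2p}e^{-L(k)}\,dk .
\end{equation}

Suppose first that $\xi$ vanishes at large $r$. There $R_\kappa$ is given by a Hankel function, so it extends continuously to real $k\neq0$, with conserved flux $z^2\im(\bar R\dot R)=k$. In particular $R$ is not a multiple of the real solution $S$, so $R(0)\ne0$. The solution $\im[R/R(0)]$ vanishes at $r=0$, and the flux fixes it to be $kS/|R(0)|^2$. The imaginary part of \eqref{green} is then $\Pi^2/(k|R(0)|^2)$, which gives \eqref{sigma} for $\lambda>0$. There is no atom at $\lambda=0$, since $\varphi_0=1$ is not in $L^2(dm)$.

In general, let $z_n$ agree with $z$ for $r\le n$ and have $\xi=0$ for $r>n$. At fixed $r$, $\varphi_\lambda$ is eventually independent of $n$, and the left side of \eqref{green} converges. Since $\varphi_\lambda\to1$ as $r\to0$, uniformly for bounded $\lambda$, it follows that $\sigma_n\to\sigma$ against continuous functions of compact support.

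To identify the limit, expand $h_n=\sum_jc_{nj}\zeta^j$ in $\zeta=(\kappa-1)/(\kappa+1)$. By \eqref{half}, $\sum_jj|c_{nj}|^2=\|h_n\|^2\le\Omega$. Together with pointwise convergence, this gives $h_n\to h$ in $L^2$ of the unit circle. The first Lebedev-Milin inequality \cite{Duren} states that the mean of $|e^f|^2$ on the circle is at most $\exp\sum_jj|f_j|^2$, for $f=\sum_{j\ge1}f_j\zeta^j$. With $f=-2(h_n-c_{n0})$, it bounds $e^{-L_n}$ in $L^2$ of the circle. So $e^{-L_n}\to e^{-L}$ in $L^1$ on bounded ranges of $k$, and \eqref{sigma} follows.

Thus $h$ determines $\sigma$, and hence $m$. Finally, $z=(dm/ds)^{-1/4}$ and $r=\int_{-\infty}^s(dm/ds)^{1/2}ds$, so $h$ determines $z(r)$. With \eqref{douglas}, this proves the theorem. \hfill$\square$

\subsection{Reading the deviation from the spectrum}

We set $p=1$ for simplicity. For a tilted reference spectrum, $\mathcal P$ is replaced by $k^{2p-2}\mathcal P$ in the bounds below.

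\subsubsection*{Two examples}

One step applied to $z=1/r$, with $\tanh c=\beta/\gamma<1$, gives
$$\frac1z=\Big(r+\frac1\beta\Big)\tanh(\gamma r+c)-\frac1\gamma,\qquad
\mathcal P\propto\frac{k^2+\beta^2}{k^2+\gamma^2},\qquad
\Omega=\ln\frac{(\beta+\gamma)^2}{4\beta\gamma}.$$
Power at large scales is lowered by $\beta^2/\gamma^2$, which can be arbitrarily small.

Next take $H$ constant, with $\Xi=-3$ for $\Delta N$ e-foldings and $\Xi=0$ otherwise. The spectrum of this ultra-slow-roll phase has a dip, a steep rise and oscillations. Their combined contribution to \eqref{energy} is exactly $9\Delta N$.

\subsubsection*{The cost of low power at large scales}

Let $0\le k_a<k_b<k_c<k_d\le\infty$. Suppose that $\mathcal P\le\mathcal P_-$ on $[k_a,k_b]$ and $\mathcal P\ge\mathcal P_+>\mathcal P_-$ on $[k_c,k_d]$. Nothing is assumed at other scales. Then
\begin{equation}\label{bound}
\Omega\ \ge\ \frac{K(\mu)}{2\pi K(\sqrt{1-\mu^2})}\,\ln^2\frac{\mathcal P_+}{\mathcal P_-},\qquad
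\mu^2=\frac{(k_b^2-k_a^2)(k_d^2-k_c^2)}{(k_c^2-k_a^2)(k_d^2-k_b^2)},
\end{equation}
where $K(\mu)$ is the complete elliptic integral of modulus $\mu$. Equality is attained for every choice of the bands and of $\mathcal P_+/\mathcal P_-$.

This follows from the classical length-area argument. By the sum rule, the harmonic extension of $L$ has Dirichlet integral $2\pi\Omega$ over the first quadrant of the $k$ plane. Map the quadrant to a half plane by $k\mapsto k^2$, and then to a rectangle by the Schwarz-Christoffel map with corners $k_a^2,\dots,k_d^2$. Up to scale, the bands become opposite sides of length $K(\mu)$, a distance $K(\sqrt{1-\mu^2})$ apart. The Dirichlet integral is unchanged. Applying the Cauchy-Schwarz inequality on each straight line joining the two sides gives \eqref{bound}. The function which is linear across the rectangle gives equality, and by the second half of the theorem its boundary values are the $L$ of an admissible background.

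For example, suppose that power is low over the octave $[k_a,2k_a]$ and has recovered for all $k\ge\sqrt7\,k_a$. Then $\mu^2=1/2$, and $\Omega\ge\ln^2(\mathcal P_+/\mathcal P_-)/2\pi$. A deficit by a factor of two requires $\Omega>0.076$. A factor of five requires $\Omega>0.41$.

The same inequality limits the growth of power toward small scales. The laws of \cite{BCP,CMM} bound the slope for particular sequences of phases. Equation \eqref{bound} applies to every admissible history.

\subsubsection*{A deviation cannot be hidden}

The sum rule also forces a feature to appear. In the variable $\tau=\ln k$,
$$E[L]=\frac1{4\pi^2}\int_{-\infty}^\infty dv\,\frac{\cosh v}{\sinh^2v}\int_{-\infty}^\infty d\tau\,\big[L(\tau+v)-L(\tau)\big]^2 .$$
For locally absolutely continuous $L$, the inner integral is at most $v^2\int(dL/d\tau)^2d\tau$. Since $\int v^2\cosh v\,/\sinh^2v\;dv=\pi^2$, we obtain
\begin{equation}\label{tilt}
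\int\big(n_s(k)-1\big)^2\,d\ln k\ \ge\ 4\,\Omega .
\end{equation}
The constant is optimal, as the ratio of the two sides tends to one when $L$ is stretched in $\tau$. The slow-roll relation $n_s-1\simeq-2\xi$ thus survives at all amplitudes as an inequality in mean square.

\subsubsection*{Implications for the inflection point}

By \eqref{sumrule}, the scaling laws \eqref{large} and \eqref{edge} are statements about the exact linear spectrum. Deep in the basin, $E[L]$ falls as $\alpha^{-2}$. Near its edge, $E[L]=6\ln(1/\delta)+\mathcal O(1)$.

The coefficient admits a heuristic check, which plays no part in the proof. Braking from $y_0$ to $y_1\asymp\delta^2$ changes the power by about $\delta^{-4}$. A $k^4$ rise \cite{BCP} then spans $\ln(1/\delta)$ e-foldings of $k$, and contributes about $\frac14\cdot4^2\ln(1/\delta)$ to $E$. The dip has relative depth $\delta^2$ \cite{Briaud}, and a narrow dip of this depth contributes about $2\ln(1/\delta)$. The two add up to $6\ln(1/\delta)$.

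\section{Conclusion}\label{sec:four}

The correlation between $\Omega_0$ and the loss of power found in \cite{DD} reflects an exact property of the mode equation. The integrated square of the deviation from slow-roll equals a fixed quadratic functional of $\ln\mathcal P$, and admissible backgrounds correspond one to one with the spectra for which it is finite. From this we obtained the least deviation needed for a given suppression of power. We also found how the size of the feature scales deep inside the basin of attraction and near its edge.

The theorem uses only the form of \eqref{mode}. It therefore applies equally to tensor modes, with $z\propto a$, and to a varying sound speed, with $r$ the sound horizon.

It also has limits. It treats inflation as extending over all $r>0$, so a finite period must be continued by an admissible past and future. It does not cover a kinetically dominated initial singularity or a reversal of the field velocity. The converse supplies a function $z(r)$, which need not come from a potential in any prescribed universality class.

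Finally, the divergence \eqref{edge} occurs where the perturbations are most strongly amplified, and linear theory must eventually fail there. It would be interesting to know whether the loop corrections and nongaussianities obey sum rules of their own.

\end{document}
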